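\documentclass[11pt]{article}
\usepackage{amsmath}

\title{Gravitational Attraction at Accelerations below $10^{-13}\,\mathrm{m/s^2}$ from Interferometer Calibration Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ms}{\,\mathrm{m/s^2}}
\newcommand{\apr}{a_{\rm pred}}
\newcommand{\ame}{a_{\rm meas}}

\begin{document}
\maketitle

\begin{abstract}
Newton's law of gravity is tested at small accelerations with published data from the rotating masses that calibrate the LIGO and Virgo interferometers. The smallest calibrated signal used here comes from a rotor whose position had been fitted under the assumption of Newton's law. A combination of amplitudes is constructed from which this position drops out. The ratio of measured to predicted acceleration is $0.993\pm0.013$ at an amplitude of $2.3\cdot10^{-13}\ms$ and $0.996\pm0.023$ at $7.2\cdot10^{-14}\ms$. The latter amplitude is 75 times smaller than the lowest acceleration of the pendulum experiment of Bartel et al., and the absolute uncertainty is about 700 times smaller than at their best point. A rotor oriented for vanishing signal gives a coarse upper limit on any enhancement at still smaller accelerations.
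\end{abstract}

\section{Introduction}

Galaxies rotate faster than their visible matter can explain. The discrepancy sets in near an acceleration $a_0\approx1.2\cdot10^{-10}\ms$ \cite{McGaugh}. It is usually attributed to dark matter, while MOND attributes it to a change in the laws of motion or of gravity \cite{Milgrom}. This has motivated laboratory tests at accelerations below $a_0$.

With the elastic torque of a fibre, Newton's second law has been confirmed down to $5\cdot10^{-14}\ms$ \cite{Gundlach}. Tests with a gravitational driving force have not come as far. Meyer et al.\ reached the scale $a_0$ \cite{Meyer}, and a torsion balance reached about $10^{-12}\ms$ \cite{Little}. Bartel et al.\ \cite{Bartel} measured seven accelerations between $5.4\cdot10^{-12}$ and $259\cdot10^{-12}\ms$, with uncertainties of $(1.1\text{--}2.0)\cdot10^{-12}\ms$. All found agreement with Newton's law.

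Rotating masses produce much smaller signals. They were used with resonant antennas to study the distance dependence of gravity \cite{Hirakawa,Astone}. They were later proposed for calibrating interferometers \cite{Matone} and for searches for Yukawa forces \cite{Raffai,Inoue}. LIGO \cite{Ross,Jones} and Virgo \cite{Estevez,Aubin} have operated such rotors and found consistency with their other calibrations. These studies assume Newton's law in order to test the instrument.

This paper reverses that logic and derives a test of the law as a function of acceleration. No new measurement or simulation is reported. All data and finite-element predictions are due to the authors of \cite{Ross,Jones,Estevez,Aubin}. The new elements are the removal of the Newtonian assumption from the smallest Virgo signal, the bound from a null measurement, and the resulting limits.

\section{Experimental Setups}

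In each setup a rotor outside the vacuum system attracts a suspended end mirror of the interferometer. At the signal frequencies the mirror moves as a free mass. A photon calibrator, which pushes a mirror with the radiation pressure of a laser, supplies a non-gravitational reference.

\subsection{The LIGO Rotor}

The rotor at Hanford carries tungsten cylinders in a two-fold and a three-fold pattern. It drives a mirror of mass $M=39.680$~kg at twice and three times the rotation frequency $f$. The distance of $1180.2\pm2.4$~mm was obtained by surveying, without use of the gravitational signal \cite{Ross}.

\subsection{The Virgo Rotors of 2020}

Two nominally identical aluminium rotors were mounted 680~mm apart on a rigid rod pointing at the mirror \cite{Estevez}. Their nominal distances were $d_N=1.2666$~m (near) and $d_F=1.9466$~m (far). The rod made an angle $\phi=34.7^\circ$ with the beam. The true distances differ from the nominal ones by a common offset $d_0$, which could not be measured directly.

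\subsection{The Virgo Rotors of 2024}

This system had PVC rotors of 2.5~kg at 1.7~m and aluminium rotors of 5~kg at 2.1~m, all at $\phi=34.5^\circ$ \cite{Aubin}. Each consists of two opposite $90^\circ$ sectors of radius 0.104~m. The rotor plane is vertical and is twisted by an angle $\psi$ from the line of sight, normally $\psi=12^\circ$. In 2024 the photon calibrators were adjusted to the rotors. Only comparisons between rotors are therefore used from this period.

\section{Predictions from Newton's Law of Gravitation}

The quantity $\apr$ denotes the Newtonian amplitude of the mirror acceleration along the beam.

For LIGO the predicted forces are 19.16~pN at $2f$ and 9.06~pN at $3f$ \cite{Ross}. Division by $M$ gives
\begin{equation}
\apr(2f)=4.829\cdot10^{-13}\ms,\qquad \apr(3f)=2.283\cdot10^{-13}\ms .
\end{equation}

For Virgo in 2020 the strain amplitudes $h$ at signal frequency $f_s$ are predicted to satisfy $hf_s^2=3.357\cdot10^{-18}$~Hz$^2$ (near) and $6.039\cdot10^{-19}$~Hz$^2$ (far) \cite{Estevez}. With $a=4\pi^2f_s^2Lh$ and arm length $L=3000$~m,
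\begin{equation}
\apr(N)=3.98\cdot10^{-13}\ms,\qquad \apr(F)=7.15\cdot10^{-14}\ms .
\end{equation}

The dependence on the twist is also needed. Let $r,\theta'$ be polar coordinates in the rotor, $\theta$ its rotation angle, and $Q=\int r^2\cos2\theta'\,dm$. In the horizontal plane, the time-dependent part of the quadrupole potential at distance $d$ is
\begin{equation}
\Phi_2=-\frac{3GQ}{4d^3}\cos^2\psi\,\cos2\theta .
\end{equation}
Its derivatives $\partial/\partial d$ and $d^{-1}\partial/\partial\psi$ give the radial and transverse fields. Projecting them on the beam with weights $\cos\phi$ and $\sin\phi$ yields
\begin{equation}
\apr=\frac{3GQ}{4d^4}\,|S(\psi)|,\qquad
S(\psi)=3\cos^2\psi\cos\phi+\sin2\psi\sin\phi .
\label{eq:S}
\end{equation}

Equation (\ref{eq:S}) can be checked in two ways. The 2020 rotors have $Q=8.34\cdot10^{-3}$~kg\,m$^2$ and $\psi=0$, which gives $7.17\cdot10^{-14}\ms$ for the far rotor, within 0.3\% of the finite-element value. The maximum of $S$ lies at $\tan2\psi=\frac23\tan\phi$, or $\psi=12.3^\circ$, which matches the optimum found in \cite{Aubin}.

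A 2024 rotor of mass $m$ and radius $r_0$ has $Q=mr_0^2/\pi$. With $S(12^\circ)=2.596$,
\begin{equation}
\apr({\rm PVC})=1.34\cdot10^{-13}\ms,\qquad \apr({\rm Al})=1.15\cdot10^{-13}\ms .
\label{eq:O4}
\end{equation}
These two values are accurate to a few per cent, which suffices for their use below.

\section{Published Data}
\label{sec:data}

Let $q$ be the ratio of the reconstructed to the predicted amplitude of a rotor signal. Let $c$ be the same ratio for the photon calibrator at the same frequency. The following results are used.

\begin{itemize}
\item[(a)] \emph{LIGO, 2020} \cite{Jones}. Rotor and photon signals were injected simultaneously, about 0.1~Hz apart, between 23 and 47~Hz. For both harmonics, $c$ exceeded $q$ by about 0.5--1\%.

\item[(b)] \emph{Virgo, 2020} \cite{Estevez}. For the nominal distances the ratios were:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$f_s$ [Hz] & $q_F$ & $q_N$ & $\ln(q_F/q_N)$\\
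\hline
31 & 0.9301 & 0.92625 & 0.0041\\
35 & 0.9381 & 0.92885 & 0.0099\\
55 & 0.9561 & 0.9439 & 0.0128\\
\hline
\end{tabular}
\end{center}
Here $q_N$ is the mean of measurements 1~Hz above and below $f_s$. By requiring $q_F=q_N$, the authors fitted $d_0=7.6$~mm. After this correction, the rotors and the photon calibrator differed by about 3\%. Only the magnitude of that difference is used here.

\item[(c)] \emph{Virgo, 2024} \cite{Aubin}. The values of $q$ for a PVC pair and an aluminium pair differed by $(0.11\pm0.01)\%$. The systematic uncertainties of the pairs were 0.17\% and 0.23\%.

\item[(d)] \emph{Virgo, 2024} \cite{Aubin}. One PVC rotor was set to $\psi=89.7^\circ\pm0.1^\circ$, where its signal nearly vanishes. The remaining signal was 0.1\% of that at $\psi=12^\circ$.
\end{itemize}

\section{Systematic Effects}
\label{sec:syst}

Table~\ref{tab:syst} lists the uncertainties. They are taken from \cite{Ross,Estevez}, apart from the entries explained here.

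\begin{itemize}
\item[] \emph{Range in (a).} The difference is taken as $(0.75\pm0.5)\%$. The assigned uncertainty is twice the half-width of the published range.

\item[] \emph{Photon calibrators.} The LIGO uncertainty of 0.41\% \cite{Bhatta} is rounded up to 0.5\%. The Virgo uncertainty was 1.4\% \cite{Estevez}. Both rest on measurements of laser power.

\item[] \emph{Frequency dependence in (b).} The mean of $\ln(q_F/q_N)$ is 0.0090. The largest deviation from it, 0.48\%, is used as the uncertainty.

\item[] \emph{Rotor separation.} An allowance of 2~mm is made for the 680~mm spacing. It changes the far signal by $4\cdot2\,{\rm mm}/d_F=0.41\%$.

\item[] \emph{Eddy currents.} These are not in the budget of \cite{Estevez}. They were later found to contribute up to 0.5\% for an unshielded aluminium rotor of the 2024 type at 1.7~m \cite{Aubin}. By equation (\ref{eq:S}), such a rotor is 2.2 times stronger than a 2020 rotor at equal distance. The same parasitic force would thus be 1.1\% of a 2020 signal. If it falls as $d^{-3}$ rather than $d^{-4}$, this becomes 1.25\% for the far rotor. An independent uncertainty of 1.25\% is assigned to each rotor. This is an estimate transferred from a similar device.
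\end{itemize}

No quantitative bound on vibrational coupling exists for the LIGO rotor. Nearby accelerometers showed no change when it was running \cite{Ross}, and the effect is neglected here, as it was there.

\section{Data Analyses}

The quantity to be determined is
\begin{equation}
R=\ame/\apr ,
\end{equation}
which equals one for Newton's law. As in \cite{Bartel}, results from different configurations are compared as a function of $\apr$ alone. Uncertainties are treated as Gaussian unless stated otherwise, and all limits are one-sided at 95\% confidence.

\subsection{The Surveyed Rotor}

The gain of the interferometer is common to $q$ and $c$, so that $R=q/c$. Item (a) and table~\ref{tab:syst} give
\begin{equation}
R(2f)=0.9925\pm0.011,\qquad R(3f)=0.9925\pm0.013 .
\label{eq:ligo}
\end{equation}
Newton's law enters the measured values only through a torque correction of about 2\% \cite{Ross}. This could rescale a deviation $R-1$ by about 2\% of itself, which is negligible.

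An earlier run provides a check. The weighted means of the forces in table~IV of \cite{Ross} are $19.25\pm0.16$~pN and $9.03\pm0.15$~pN, or $1.004\pm0.008$ and $0.997\pm0.017$ times the predictions. These errors exclude the uncertainty of the prediction and that of the strain calibration, so the values are not used further.

\subsection{Elimination of the Unknown Distance}

The corrected Virgo amplitudes of 2020 agree with each other by construction. A real excess at the far rotor would have been absorbed into $d_0$. The two-rotor method of \cite{Estevez} is therefore rearranged so that $d_0$ is not fitted.

Since $\apr\propto d^{-4}$, one has to first order in $d_0$
\begin{equation}
\ln\frac{q_i}{c}=\ln R_i-\frac{4d_0}{d_i},\qquad i=N,F .
\label{eq:qi}
\end{equation}
With $k=d_N/d_F=0.6507$, the offset cancels in the combination
\begin{equation}
\Lambda\equiv\ln R_F-k\ln R_N=\ln\frac{q_F}{q_N}+(1-k)\ln\frac{q_N}{c}.
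\label{eq:Lambda}
\end{equation}
For the same reason, the right-hand side does not change when a common distance correction is applied to both predictions. It may therefore be evaluated with the published corrected ratios without inheriting the assumption used to obtain them.

The correction of 7.6~mm lowers $\ln(q_F/q_N)$ by $4\cdot7.6\,{\rm mm}\cdot(1/d_N-1/d_F)=0.0084$, from 0.0090 to 0.0006. The corrected value of $\ln(q_N/c)$ is $0.03\,s$, where the sign $s=\pm1$ is left open. Hence
\begin{equation}
\Lambda=0.0006+0.0105\,s\pm0.018 .
\label{eq:Lval}
\end{equation}
Independent errors of equal size on the two rotors enter with the factor $\sqrt{1+k^2}=1.193$. The photon calibrator enters only with the factor $1-k=0.349$.

The near rotor produces an acceleration between the two LIGO values. If $R$ is monotonic over this interval, which spans a factor 2.1, then $R_N$ lies between the two results (\ref{eq:ligo}). Taking the larger uncertainty gives $\ln R_N=-0.0075\pm0.013$. Equation (\ref{eq:Lambda}) then yields
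\begin{equation}
\ln R_F=\Lambda+k\ln R_N=-0.0043+0.0105\,s\pm0.020 .
\label{eq:RF}
\end{equation}
Adding the sign ambiguity in quadrature gives $R_F=0.996\pm0.023$. For the upper limit the unfavourable sign is chosen:
\begin{equation}
\ln R_F<-0.0043+0.0105+1.645\cdot0.020,\qquad R_F<1.040 .
\end{equation}

The linearisation is self-consistent. Equation (\ref{eq:qi}) for the near rotor gives $d_0=-4$ or $15$~mm, depending on $s$, with an uncertainty of 7~mm. The second-order term in $\Lambda$ is $2d_0^2(d_F^{-2}-k\,d_N^{-2})$, whose magnitude stays below $3\cdot10^{-4}$ for $|d_0|<30$~mm. The offset also moves the acceleration to which $R_F$ refers by a few per cent.

A weaker limit follows without LIGO. If a deviation grows towards smaller accelerations, $\ln R_N$ lies between 0 and $\ln R_F$. Then $|\ln R_F|\le|\Lambda|/(1-k)$, and equation (\ref{eq:Lval}) gives $R_F<1.13$.

\subsection{Comparison of two Rotor Pairs}

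Item (c) needs no photon calibrator. The rotors of a pair sit on opposite sides of the mirror, so its position cancels to 0.02\% even without a fit \cite{Aubin}. The two amplitudes (\ref{eq:O4}) differ by 0.15 in the logarithm. Writing locally $\ame\propto\apr^{\,p}$ gives
\begin{equation}
|p-1|=\frac{0.0011\pm0.0029}{0.15}=0.007\pm0.019
\end{equation}
near $1.2\cdot10^{-13}\ms$. Newton's law has $p=1$, and the low-acceleration form of the galactic relation has $p=1/2$.

\subsection{The Rotor with Vanishing Signal}
\label{sec:null}

In item (d) the Newtonian amplitude is unknown, because it is set by the error of the twist angle. It is nevertheless unlikely to be very small, and this suffices for a bound.

Near $\psi=90^\circ$, equation (\ref{eq:S}) has the slope $|S'|=2\sin\phi=1.133$. A twist error $\delta\psi=0.1^\circ$ therefore changes the signed amplitude by
\begin{equation}
w=\frac{|S'|\,\delta\psi}{S(12^\circ)}\,\apr({\rm PVC})=7.6\cdot10^{-4}\,\apr({\rm PVC})=1.0\cdot10^{-16}\ms .
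\end{equation}
The probability density of the twist error is at most $1/(2\delta\psi)$, whether $\delta\psi$ is a Gaussian standard deviation or the half-width of a uniform distribution. Wherever the zero of the signal lies, it follows that
\begin{equation}
P(\apr<A)\le A/w .
\end{equation}
A component in phase quadrature can only increase $\apr$. With at least 95\% probability, therefore,
\begin{equation}
\apr\ge A_*=0.05\,w=5.1\cdot10^{-18}\ms .
\end{equation}

The observed 0.1\% is quoted to one digit and is taken to be below 0.15\%. A further 0.10\% is allowed for cancellation by noise and parasitic signals. For comparison, the couplings through the suspension, the mirror torque, magnetic fields and the supports estimated in \cite{Aubin} add up to less than 0.07\%. This gives
\begin{equation}
\ame\le B=2.5\cdot10^{-3}\,\apr({\rm PVC})=3.35\cdot10^{-16}\ms .
\end{equation}
If $\ame$ does not decrease with increasing $\apr$, then
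\begin{equation}
R(A_*)\le B/A_*=66 .
\label{eq:null}
\end{equation}
The galactic relation would give $R(A_*)=\sqrt{a_0/A_*}\approx4900$.

This bound is less secure than the preceding results. It rests on one rotor setting and on a probability model for its error. It also applies only to the net acceleration along the beam, since the fields at individual points of the mirror are larger and cancel.

\section{Results}

Table~\ref{tab:res} lists the measured and predicted accelerations. They agree within one standard deviation. The main result is
\begin{equation}
\boxed{\ \ame/\apr=0.996\pm0.023\quad\text{at}\quad\apr=7.2\cdot10^{-14}\ms .\ }
\end{equation}
This amplitude is 75 times smaller than the lowest acceleration in \cite{Bartel}, where the relative uncertainty was 37\%. The factor is 38 if the peak-to-peak swing is compared instead. The amplitude is also more than ten times below the range of \cite{Little}.

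The absolute uncertainty is $1.6\cdot10^{-15}\ms$, against at best $1.1\cdot10^{-12}\ms$ in \cite{Bartel}. Doubling the allowances for eddy currents and rotor separation would raise the relative uncertainty from 2.3\% to 3.5\%.

The results also constrain larger accelerations. If $R$ does not increase with $\apr$, as for the galactic relation, then
\begin{equation}
R<1.040\ \ \text{for}\ \apr\ge7.2\cdot10^{-14}\ms,\qquad
R<1.014\ \ \text{for}\ \apr\ge2.3\cdot10^{-13}\ms .
\end{equation}
The second limit is tighter than the corresponding limit at six of the seven points of \cite{Bartel}.

For a comparison on a common scale, suppose that the signal obeys
\begin{equation}
\apr=\ame\,\mu(\ame/a_L)
\label{eq:mu}
\end{equation}
with a free laboratory scale $a_L$. For the usual functions $\mu_n(x)=x/(1+x^n)^{1/n}$, solving for $a_L$ gives
\begin{equation}
a_L=\apr\,R\,(R^n-1)^{1/n}.
\end{equation}
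This increases with $R$, so an upper limit on $R$ is an upper limit on $a_L$. For any function with $\mu(x)\le x$, equation (\ref{eq:mu}) implies
\begin{equation}
a_L\le\ame^2/\apr=R^2\apr .
\end{equation}
For the null measurement the right-hand side is at most $B^2/A_*$.

Table~\ref{tab:lim} gives the limits. The first row applies the same formulas to the most restrictive entry of table~2 in \cite{Bartel}. The far Virgo rotor improves on it by factors of more than 100 in all three cases. For $\mu_1$ the limit is $a_L<3\cdot10^{-15}\ms$, which is 40\,000 times below $a_0$. The LIGO $3f$ signal alone gives nearly the same value, without any assumption about Virgo.

\section{Discussion}

Gravitational attraction follows Newton's law to about 2\% at an acceleration amplitude of $7\cdot10^{-14}\ms$. The range of tests with gravitational forces thus comes close to that reached with elastic forces \cite{Gundlach}. To my knowledge, no test of gravitational attraction as a function of acceleration has been reported at a smaller value. Resonant antennas \cite{Hirakawa,Astone} and short-range torsion balances have also detected very weak signals. They were analysed for the distance dependence of the force and are not re-evaluated here.

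The improvement concerns the change of acceleration caused by moving the field masses, which is also the quantity measured in \cite{Bartel}. The static pull of the far Virgo rotor, $8.5\cdot10^{-11}\ms$, exceeds that of the lightest field mass in that experiment. No extension of range is claimed for laws that depend on the total field of each source body, such as those discussed in \cite{Klein,Scarpa}.

The signals used here lie at tens of hertz, while the masses in \cite{Bartel} were cycled once per hour. That experiment remains the relevant test of a deviation confined to low frequencies. In addition, the comparison with radiation pressure tests the gravitational force. A change of inertia common to all forces could cancel in it.

Finally, $a_L$ is not the constant $a_0$ of a complete MOND theory. In such a theory the Earth's field keeps a laboratory in the Newtonian regime \cite{Bekenstein}. The present limits, like those from earlier laboratory tests, do not decide between MOND and dark matter. They exclude a departure from Newton's law that is governed by the size of the gravitational signal itself, down to accelerations more than a thousand times below the galactic scale.

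\newpage

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Source of uncertainty [\%] & LIGO $2f$ & LIGO $3f$ & Virgo far\\
\hline
Force model, rotor geometry & 0.74 & 0.94 & 0.63\\
Photon calibrator & 0.50 & 0.50 & 0.49\\
Spread of the published ratios & 0.50$^*$ & 0.50$^*$ & 0.48\\
Magnetic coupling & 0.21 & 0.44 & 1.49$^*$\\
Torque & 0.14 & 0.17 & --\\
Suspension response & 0.34 & 0.26 & --\\
Upper suspension stage & 0.17 & 0.08 & --\\
Angle to the beam & -- & -- & 0.26\\
Rotor separation & -- & -- & 0.41$^*$\\
Remaining small terms & -- & -- & 0.10\\
$R_N$ from LIGO & -- & -- & 0.85\\
\hline
Quadratic sum & 1.12 & 1.30 & 2.01\\
Including the sign $s$ (1.05) & & & 2.27\\
\hline
\end{tabular}
\caption{Contributions to the uncertainty of $R$. The Virgo entries include the weights from equation (\ref{eq:Lambda}). Asterisks mark allowances assigned in section~\ref{sec:syst}.}
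\label{tab:syst}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{|l|r|r|c|}
\hline
 & $\apr$ & $\ame$ & $R$\\
\hline
Lowest point of \cite{Bartel} & 5400 & $7200\pm2000$ & $1.33\pm0.37$\\
\hline
LIGO $2f$ & 482.9 & $479.2\pm5.4$ & $0.993\pm0.011$\\
LIGO $3f$ & 228.3 & $226.6\pm3.0$ & $0.993\pm0.013$\\
Virgo far & 71.5 & $71.2\pm1.6$ & $0.996\pm0.023$\\
\hline
\end{tabular}
\caption{Predicted and measured accelerations in units of $10^{-15}\ms$. The uncertainty of the prediction is included in that of $\ame$. The last three rows are correlated and should not be averaged.}
\label{tab:res}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Data & $\mu_1$ & $\mu_2$ & any $\mu(x)\le x$\\
\hline
Bartel et al.\ \cite{Bartel} & $1\cdot10^{-12}$ & $6\cdot10^{-12}$ & $1\cdot10^{-11}$\\
\hline
LIGO $3f$ & $3.2\cdot10^{-15}$ & $3.9\cdot10^{-14}$ & $2.3\cdot10^{-13}$\\
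Virgo far & $3.0\cdot10^{-15}$ & $2.1\cdot10^{-14}$ & $7.7\cdot10^{-14}$\\
Virgo null (section~\ref{sec:null}) & $2.2\cdot10^{-14}$ & $2.2\cdot10^{-14}$ & $2.2\cdot10^{-14}$\\
\hline
\end{tabular}
\caption{Upper limits on $a_L$ in $\mathrm{m/s^2}$ at 95\% confidence. The first row uses the point at $258.6\cdot10^{-12}\ms$ for $\mu_1$ and the point at $6.2\cdot10^{-12}\ms$ otherwise.}
\label{tab:lim}
\end{table}

\clearpage
\end{document}
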